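\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\bir}{\dashrightarrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Birkar's theorem on $4$-fold log flips]
{A short proof of Birkar's termination theorem for $4$-fold log flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Birkar's theorem that log flips terminate for klt
$4$-fold pairs of log canonical dimension at least two.
\end{abstract}

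\maketitle

\section{Introduction}

Throughout, the ground field is algebraically closed of characteristic zero.
Terminology is fixed in Section 2.

Suppose that a klt pair $(X/Z,B)$ has a log minimal model whose log canonical
divisor is semi-ample$/Z$. The dimension of its log canonical model is then
called the \emph{log canonical dimension} and is written $\lambda(X/Z,B)$. For
all other klt pairs one puts $\lambda(X/Z,B)=-\infty$. This note gives a new
proof of the main theorem of \cite{B10}.

\begin{thm}[Birkar]\label{t-main}
There is no infinite sequence of log flips$/Z$ starting with a $4$-dimensional
klt pair $(X/Z,B)$ with $\lambda(X/Z,B)\ge 2$.
\end{thm}

For a $\Q$-boundary $B$, put $\kappa(X/Z,B)=\kappa((K_X+B)|_F)+\dim Z$, with
$F$ the generic fibre of $X\to Z$. In dimension $4$, known cases of the minimal
model and abundance conjectures show that $\kappa\ge 2$ implies $\lambda\ge 2$.
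So the following consequence is obtained exactly as in \cite{B10}.

\begin{cor}[Birkar]
There is no infinite sequence of log flips$/Z$ starting with a $4$-dimensional
klt pair $(X/Z,B)$ with rational boundary and $\kappa(X/Z,B)\ge 2$.
\end{cor}

Birkar's strategy, which we keep, is to add to the boundary a small multiple of
a suitable effective divisor $M\sim_\R K_X+B/Z$, and to apply a theorem of
Alexeev, Hacon and Kawamata (Theorem \ref{t-ahk}). That theorem says nothing
about flipped surfaces outside the boundary, and the whole problem is to
control these. In \cite{B10} this is done by running an LMMP on each variety
$X_i$ of the sequence, joining the resulting log minimal models by flops
\cite{Ka}, and following centres of valuations through the flops. Here we use
only the log minimal model $Y$ given by the hypothesis. For a good choice of
$M$, made in advance, the varieties $X_i\setminus\Supp M_i$ turn out to be an
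increasing chain of open subsets of $Y$. Such a chain is eventually constant,
so almost every flipped locus lies in the birational transform of $M$.

Stronger termination theorems are now known, by heavier methods. Termination
for effective lc $4$-folds follows from \cite{B07}, using the ACC for log
canonical thresholds \cite{HMX} and the $3$-fold LMMP. This approach extends to
pseudo-effective pairs \cite{M}\cite{CT}. The preprint \cite{O1} treats all
projective lc $4$-folds with rational boundary, using mixed Hodge theory and
the decomposition theorem, and \cite{H} treats projective klt pairs of general
type in any dimension. None of these results is used below.

The proof of Theorem \ref{t-main} is Section 3. For completeness, an appendix
gives a short proof of Theorem \ref{t-ahk} as well. Even with the appendix
included, no ACC theorem is needed, and the LMMP enters only through the
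existence of terminal crepant models.

\section{Preliminaries}

\begin{defn}
In a \emph{pair} $(X/Z,B)$, the morphism $X\to Z$ is projective and surjective,
$X$ and $Z$ are normal and quasi-projective, $B$ is an $\R$-divisor with
coefficients in $[0,1]$, and $K_X+B$ is $\R$-Cartier. We write $a(E,X,B)$ for
the log discrepancy of a prime divisor $E$ over $X$. The pair is \emph{klt} if
all these numbers are positive.
\end{defn}

\begin{defn}\label{d-model}
A \emph{log minimal model} of a klt pair $(X/Z,B)$ is a $\Q$-factorial klt pair
$(Y/Z,B_Y)$ with a birational map $\phi\colon X\bir Y/Z$ such that $\phi^{-1}$
contracts no divisor, $B_Y=\phi_*B$, $K_Y+B_Y$ is nef$/Z$, and
$$
a(D,X,B)<a(D,Y,B_Y)
$$
for every prime divisor $D\subset X$ contracted by $\phi$. When $K_Y+B_Y$ is
semi-ample$/Z$, we have $K_Y+B_Y\sim_\R\psi^*H/Z$ for a contraction
$\psi\colon Y\to S/Z$ and an ample$/Z$ $\R$-divisor $H$ on $S$. The variety $S$
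is the \emph{log canonical model}.
\end{defn}

A \emph{log flip}$/Z$ of $(X/Z,B)$ is a diagram $X\to Z'\leftarrow X^+$ of
small birational morphisms, not isomorphisms, between normal varieties
projective over $Z$, such that $-(K_X+B)$ and $K_{X^+}+B^+$ are ample$/Z'$.
Here $B^+$ is the birational transform of $B$. We need neither extremality nor
$\Q$-factoriality. The exceptional loci $L\subset X$ and $L^+\subset X^+$ are
the \emph{flipping} and the \emph{flipped locus}. In a sequence of log flips
$X_i\bir X_{i+1}/Z_i$ starting with $(X/Z,B)$, we have $X_1=X$, and the
birational transform on $X_i$ of a divisor $D$ on $X$ is written $D_i$.

\begin{lem}\label{l-flip}
A log flip has the following properties.
\begin{enumerate}
\item It induces an isomorphism $X\setminus L\simeq X^+\setminus L^+$.
\item $a(E,X,B)\le a(E,X^+,B^+)$ for every $E$, with strict inequality if the
centre of $E$ on $X$ lies in $L$, or its centre on $X^+$ lies in $L^+$.
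\item $\dim L+\dim L^+\ge\dim X-1$.
\end{enumerate}
\end{lem}

\begin{proof}
These facts are standard: see \cite[Lemma 3.38]{KM} and
\cite[Lemma 5-1-17]{KMM}. We recall why (3) needs no extra hypothesis. Let
$p,q$ be the projections from the normalised graph of $X\bir X^+$. The divisor
$q^*(K_{X^+}+B^+)-p^*(K_X+B)$ is ample$/Z'$, hence nonzero, and each of its
components maps finitely to $L\times L^+$.
\end{proof}

\begin{thm}[{\cite[Theorem 2.15]{AHK}}]\label{t-ahk}
In a sequence of log flips$/Z$ starting with a klt pair, there are only
finitely many flips whose flipping or flipped locus has a component of
codimension $2$ lying in the support of the boundary.
\end{thm}

The setting of \cite{AHK} is that of extremal flips over $\mathbb C$. The proof
in the appendix covers the statement as given here.

\section{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{t-main}]
Suppose that $X_i\bir X_{i+1}/Z_i$ is an infinite sequence of log flips
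starting with $(X/Z,B)$. Fix $\phi\colon X\bir Y$, $\psi\colon Y\to S$ and $H$
as in Definition \ref{d-model}, with $\dim S\ge 2$.

\medskip
\emph{Step 1.}
As $\phi^{-1}$ contracts no divisor, it is an open immersion outside a closed
set $\Sigma\subset Y$ of dimension $\le 2$. The points of $S$ over which
$\Sigma$ has a positive-dimensional fibre form a closed set $N$ of dimension
$\le 1$. Thus $N\neq S$.

We may assume that $H\ge 0$ and that $S^\circ=S\setminus\Supp H$ is affine and
disjoint from $N$. Indeed, $H$ is a positive combination of ample$/Z$ Cartier
divisors, and after adding pullbacks from $Z$ these are ample. Each of them is
then $\Q$-linearly equivalent to an effective divisor whose complement is an
affine open subset of $S\setminus N$.

Put $Y^\circ=\psi^{-1}(S^\circ)$ and $U_0=Y^\circ\setminus\Sigma$. By
construction, every curve contracted by $Y^\circ\to S^\circ$ meets $U_0$.

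\medskip
\emph{Step 2.}
Take a common resolution $p\colon W\to X$, $q\colon W\to Y$ and put
$$
M=p_*q^*\psi^*H+\sum_D\bigl(a(D,Y,B_Y)-a(D,X,B)\bigr)D,
$$
where $D$ runs over the prime divisors contracted by $\phi$. The sum over $D$
equals $K_X+B-p_*q^*(K_Y+B_Y)$, so $M\sim_\R K_X+B/Z$. Moreover $M\ge 0$, and
its components are the divisors contracted by $\phi$ and the birational
transforms of the components of $\psi^*H$. Put
$$
U_i=X_i\setminus\Supp M_i\qquad(i\ge 1).
$$
Then $\phi^{-1}$ identifies $U_0$ with an open subset of $U_1$ whose complement
has codimension $\ge 2$.

Since $M_i\sim_\R K_{X_i}+B_i/Z$ is negative on the curves contracted by
$X_i\to Z_i$, the $i$-th flipping locus lies in $\Supp M_i$. So the flips give
open immersions
$$
U_0\subseteq U_1\subseteq U_2\subseteq\cdots,
$$
and $U_i$ misses the flipped locus in $X_{i+1}$. As flips are isomorphisms in
codimension $1$, the complement of $U_0$ in each $U_i$ has codimension $\ge 2$.

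\medskip
\emph{Step 3.}
By Claim \ref{claim} below, each $U_i$ is an open subset of $Y^\circ$. These
embeddings respect the inclusions $U_i\subseteq U_{i+1}$, because they agree on
the dense open set $U_0$. Since $Y^\circ$ is noetherian, $U_i=U_{i+1}$ for
$i\gg 0$. For such $i$, the $i$-th flipped locus lies in $\Supp M_{i+1}$.

\medskip
\emph{Step 4.}
Choose $\epsilon>0$ such that $(X/Z,B+\epsilon M)$ is klt. Our sequence is also
a sequence of log flips for this pair, because
$$
K_{X_i}+B_i+\epsilon M_i\sim_\R(1+\epsilon)(K_{X_i}+B_i)/Z.
$$
For $i\gg 0$, the new boundary contains both the flipping and the flipped
locus. By Theorem \ref{t-ahk}, both loci have dimension $\le 1$ for $i\gg 0$.
This contradicts Lemma \ref{l-flip}(3).
\end{proof}

\begin{claim}\label{claim}
For every $i$, the inclusion $U_0\subseteq Y^\circ$ extends to an open
immersion $U_i\to Y^\circ$.
\end{claim}

\begin{proof}
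The varieties $U_i$ and $Y^\circ$ are normal and quasi-projective, and each
contains $U_0$ with complement of codimension $\ge 2$. So they have the same
Weil divisors, and $H^0(U_i,D)=H^0(Y^\circ,D)$ for every Weil divisor $D$.

Let $A$ be an ample Cartier divisor on $U_i$, and $A'$ an ample Cartier divisor
on $Y^\circ$. As $Y$ is $\Q$-factorial, after replacing $A$ by a multiple we
may assume that $A$ is Cartier on $Y^\circ$ too, and that the coherent sheaf
$\OO_{U_i}(A-A')$ is globally generated. Then the Cartier divisor $A-A'$ on
$Y^\circ$ has no base point in $U_0$. Every curve contracted by
$Y^\circ\to S^\circ$ meets $U_0$, so $A-A'$ is nef$/S^\circ$. Hence
$A=(A-A')+A'$ is ample$/S^\circ$, and since $S^\circ$ is affine, $A$ is ample
on $Y^\circ$.

Thus $A$ is ample on both varieties, with the same section ring
$$
R=\bigoplus_{m\ge 0}H^0(U_i,mA)=\bigoplus_{m\ge 0}H^0(Y^\circ,mA).
$$
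By ampleness, the natural maps $U_i\to\Proj R$ and $Y^\circ\to\Proj R$ are open
immersions with dense image \cite[4.5.2]{EGA}, and they agree on $U_0$. The
second is an isomorphism because $Y^\circ$ is proper over the affine variety
$S^\circ$.
\end{proof}

\section{Some remarks}

Claim \ref{claim} is a variant of the familiar fact that a small birational map
of projective varieties which preserves an ample divisor is an isomorphism. It
does the work of \cite[Claim 3.1]{B10}, where $H$ is chosen, depending on the
sequence, so as to contain the images of infinitely many flipped surfaces. Our
$H$ depends only on $\phi$ and $\psi$.

In Steps 1--3 the assumptions on dimensions serve only to ensure that
$\dim\Sigma\le\dim S$. So the same proof shows the following in any dimension
$d$. If $(X/Z,B)$ is klt and $\lambda(X/Z,B)\ge d-2$, then in any sequence of
log flips starting with $(X/Z,B)$, all but finitely many flipping and flipped
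loci have codimension $\ge 3$.

\appendix
\section{The theorem of Alexeev, Hacon and Kawamata}

We prove Theorem \ref{t-ahk}. The method is that of \cite[\S 2]{AHK}, which
builds on ideas of Shokurov and Kawamata: one counts divisors of log
discrepancy $<2$ with weights, and uses Picard numbers to account for the
infinite families. We take integer weights and compare each model directly with
the first, so no monotonicity theorem for a difficulty is needed. Integer
weights, rounded up rather than down, appear in \cite{O1}. Lemma \ref{l-finite}
is a version of \cite[Lemma 2.14]{AHK}, and the intersection matrix argument in
its proof also appears in \cite{O2}.

Fix an infinite sequence of log flips starting with a klt pair $(X/Z,B)$, and
write $a_i(E)=a(E,X_i,B_i)$. These numbers are nondecreasing in $i$. By
\cite[Corollary 1.4.3]{BCHM}, each $(X_i,B_i)$ has a terminal crepant model.
This is a projective birational morphism $T_i\to X_i$ with $T_i$
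$\Q$-factorial, such that the pullback $K_{T_i}+\Delta_i$ of $K_{X_i}+B_i$ has
$\Delta_i\ge 0$, and $a_i(E)>1$ for every $E$ exceptional over $T_i$. The
variety $T_i$ is smooth in codimension $2$ \cite[Corollary 5.18]{KM}, and
$\mult_V\Delta_i<1$ for every subvariety $V\subset T_i$ of codimension $2$, as
one sees by blowing up $V$.

\begin{lem}\label{l-finite}
There is a finite set $\Lambda\subset(0,2)$ such that, for all $i$, every
subvariety $V\subset\Supp B_i$ of codimension $2$ in $X_i$ is the centre of a
prime divisor $E$ with $a_i(E)\in\Lambda$.
\end{lem}

\begin{proof}
Let $\eta$ be the generic point of $V$. If $X_i$ is smooth at $\eta$, blowing
up gives the log discrepancy $2-\mult_VB_i\in(0,2)$. This takes finitely many
values, since $B_i$ has the same coefficients as $B$.

Otherwise, $T_i$ gives a resolution of the singular surface
$\Spec\OO_{X_i,\eta}$. Its exceptional curves come from the divisors
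$G_1,\dots,G_r\subset T_i$ with image $V$. Put $\alpha_j=a_i(G_j)\le 1$. Each
$G_j$ has $a_1(G_j)\le 1$, so it is one of the exceptional divisors of
$T_1\to X_1$. Hence $r$ is bounded, and $\alpha_j\ge\alpha$ for some $\alpha>0$
independent of $i$ and $V$.

Let $\deg_j$ denote the degree on the $j$-th curve, taken over its field of
global functions, and put $c_{jl}=\deg_jG_l\in\mathbb Z$. Up to positive
factors on the rows, $(c_{jl})$ is the intersection matrix, which is symmetric
and negative definite \cite[Theorem 10.1]{Ko}. Let $B'$ be the birational
transform of $B_i$ on $T_i$. The equation $\deg_j(K_{T_i}+\Delta_i)=0$ reads
$$
-\alpha_jc_{jj}+\sum_{l\ne j}(1-\alpha_l)c_{jl}+\deg_jB'
=-\deg_j(K_{T_i}+G_j).
$$
The terms on the left are nonnegative, and the first is positive. By adjunction
the right side is $2-2g_j$, with $g_j\ge 0$ the arithmetic genus, so it equals
$2$. Therefore $-c_{jj}\le 2/\alpha$ and $\deg_jB'\le 2$, and the latter leaves
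finitely many values for $\deg_jB'$. For $l\ne j$, the integers $c_{jl}$ and
$c_{lj}$ are both zero or both positive, and $c_{jl}c_{lj}<c_{jj}c_{ll}$, so
they are bounded too. Thus only finitely many linear systems occur. Each
determines the $\alpha_j$, as $(c_{jl})$ is invertible. Take $E=G_1$.
\end{proof}

\begin{lem}\label{l-stable}
Let $I$ be $(0,t)$ or $(0,t]$, where $0<t<2$. Then the set of exceptional$/X$
prime divisors $E$ with $a_i(E)\in I$ is independent of $i$ for $i\gg 0$.
\end{lem}

\begin{proof}
\emph{Step 1.}
Put $w(a)=\lfloor(2-a)/(2-t)\rfloor$ for $a\in I$, and $w(a)=0$ for all other
$a>0$. This function is nonincreasing, and it is positive exactly on $I$. For
positive numbers $b_j$ with sum $<2$, it satisfies
\begin{equation}\label{e-super}
\sum_jw(2-b_j)\le w\Bigl(2-\sum_jb_j\Bigr).
\end{equation}
For a prime divisor $G$ over $X$ and an integer $n\ge 1$, the nonnegative
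integer $w(1+na_i(G))$ is nonincreasing in $i$. It vanishes unless
$na_i(G)<1$, which holds for only finitely many $(G,n)$. After dropping
finitely many flips, we may therefore assume that all the numbers
$$
w_{G,n}=w(1+na_i(G))
$$
are independent of $i$. Let $P$ be the finite set of $(G,n)$ with $w_{G,n}>0$.

\medskip
\emph{Step 2.}
We recall the echoes of \cite[Example 1.4 and Lemma 1.5]{AHK}. Let $G$ be a
prime divisor on a variety $T$, and let $V\subset G$ be a subvariety of
codimension $2$ in $T$. We work near the generic point of $V$, where $T$ is
assumed smooth. The first \emph{echo} of $G$ along $V$ is the exceptional
divisor of the blow-up of $V$. If $G$ is also smooth there, the $(n+1)$-st echo
is obtained by blowing up the intersection of the $n$-th with the birational
transform of $G$. In that case the $n$-th echo $E$ has
$a(E,T,bG)=1+n(1-b)$ for all $b$.

Choose a log resolution $T_0\to X_1$, with $K_{T_0}+\Delta_0$ the pullback of
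$K_{X_1}+B_1$, such that the components of $\Delta_0$ with positive coefficient
are disjoint \cite[Proposition 2.36]{KM}. Let $E$ be exceptional over $T_0$
with $a_1(E)<2$. Its centre $V$ lies on exactly one such component $G$. Near
the generic point of $V$, take a smooth divisor $F\supset V$ transversal to
$G$. Discarding the negative part of $\Delta_0$ gives
$$
2>a_1(E)\ge a(E,T_0,G+F)+\ord_EF+a_1(G)\ord_EG.
$$
The first term on the right is a nonnegative integer and the second is a
positive integer, so they are $0$ and $1$. Thus $E$ is an lc place of
$(T_0,G+F)$, hence monomial, with weights $n=\ord_EG$ and $1$. That is, $V$ has
codimension $2$, $E$ is the $n$-th echo of $G$ along $V$, and $na_1(G)<1$. In
particular $a_1(E)>1$.

\medskip
\emph{Step 3.}
Let $(G,n)\in P$ and $i\ge 0$. Since the log discrepancies of $G$ are $<1$, it
is a divisor on $T_i$. Denote its normalisation by $G^{(i)}$. To each prime
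divisor $C$ on $G^{(i)}$ we attach the $n$-th echo of $G$ along the image
$V\subset T_i$ of $C$. This is clearly defined if $i=0$ or $n=1$. If $i\ge 1$
and $n\ge 2$, then $G$ has coefficient $>1/2$ in $\Delta_i$. Since
$\mult_V\Delta_i<1$, it is then smooth at the generic point of $V$, and it is
the only component through $V$ with coefficient $>1/2$.

For an exceptional$/X$ prime divisor $E$, let $m_i(E)$ be the sum of $w_{G,n}$
over the triples $(G,n,C)$ on $T_i$ to which $E$ is attached. We prove three
statements.

\smallskip
(a) \emph{For $i\ge 1$ we have $m_i(E)\le w(a_i(E))$.}
All triples giving $E$ have the same $V$, namely the centre of $E$, and the
same $n=a(E,T_i,0)-1$. If $n\ge 2$, there is only one triple, and
$a_i(E)\le 1+na_i(G)$ because $\Delta_i\ge 0$. If $n=1$, then
$a_i(E)=2-\mult_V\Delta_i$. At most $\mult_VG$ prime divisors of $G^{(i)}$ lie
over $V$, so (a) follows from \eqref{e-super}.

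\smallskip
(b) \emph{For all but finitely many $E$ we have $m_0(E)=w(a_1(E))$.}
We may assume that $E$ is exceptional over $T_0$ and that one side is nonzero.
By Step 2, $E$ is the $n$-th echo along some $V$ of a positive component $G$ of
$\Delta_0$, with $n$ bounded. Leaving out finitely many $V$, we may assume that
no other component of $\Delta_0$ contains $V$. Then both sides equal $w_{G,n}$.

\smallskip
(c) \emph{The function $m_0-m_i$ has finite support, and}
$$
\sum_E\bigl(m_0(E)-m_i(E)\bigr)\le\sum_{(G,n)\in P}w_{G,n}\,\rho(G^{(0)}/Z).
$$
Fix $(G,n)\in P$. The map $T_0\bir T_i$ is an isomorphism near the generic
point of $G$. So $G^{(0)}$ and $G^{(i)}$ share a dense open subset $G^\circ$
whose prime divisors give the same echoes on both models, and these cancel in
$m_0-m_i$. Let $r_0$ and $r_i$ be the numbers of prime divisors in
$G^{(0)}\setminus G^\circ$ and $G^{(i)}\setminus G^\circ$. Then $(G,n)$
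contributes $w_{G,n}(r_0-r_i)$ to the sum.

Take a common resolution $G'$, projective over $Z$ and isomorphic over
$G^\circ$, with $e_0$ exceptional divisors over $G^{(0)}$ and $e_i$ over
$G^{(i)}$. Counting the divisors in $G'\setminus G^\circ$ gives
$r_0+e_0=r_i+e_i$. Exceptional divisors are numerically independent by the
negativity lemma, and $G^{(0)}$ is smooth, so
$$
e_i\le\rho(G'/Z)=\rho(G^{(0)}/Z)+e_0.
$$
Hence $r_0-r_i\le\rho(G^{(0)}/Z)$, which proves (c).

\medskip
\emph{Step 4.}
By (b) and (c), the sum $\sum_E\bigl(w(a_1(E))-m_i(E)\bigr)$ has finitely many
nonzero terms and is bounded above independently of $i$. By (a), its term at
$E$ is at least $w(a_1(E))-w(a_i(E))\ge 0$, and this is at least $1$ if
$a_1(E)\in I$ and $a_i(E)\notin I$. So the number of such $E$ is bounded
independently of $i$. As the sets in the lemma decrease with $i$, they are
eventually constant.
\end{proof}

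\begin{proof}[Proof of Theorem \ref{t-ahk}]
Suppose that the flipping or the flipped locus of the $i$-th flip has a
component of codimension $2$ in the boundary. By Lemmas \ref{l-finite} and
\ref{l-flip}(2), there are $t\in\Lambda$ and an exceptional$/X$ prime divisor
$E$ with
$$
a_i(E)=t<a_{i+1}(E)\qquad\text{or}\qquad a_i(E)<t=a_{i+1}(E),
$$
respectively. By Lemma \ref{l-stable}, applied to $(0,t]$ and $(0,t)$ for each
$t\in\Lambda$, this happens for only finitely many $i$.
\end{proof}

\end{document}
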